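\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\tu}{\mathfrak t}
\newcommand{\e}{\varepsilon}
\newcommand{\hh}{\langle h\rangle}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prpstn}[thrm]{Proposition}
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{rmrk}{Remark}[section]

\begin{document}

\title[Blow-up for sedimenting non-spherical particles]{Finite time blow-up for a kinetic model of sedimenting non-spherical particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the transport-Stokes system for the positions and orientations of rigid axisymmetric particles settling in a viscous fluid, known as the Koch--Shaqfeh model. For spheres its solutions are global. We prove that for every other spheroid, and for slender rods, there are smooth compactly supported initial data whose spatial density becomes unbounded in finite time. Gravity is the only force, and the initial mass and spatial density can be taken arbitrarily small. The singularity is built from a sequence of focusing beams of particles, each of which aligns the particles of the next one.
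\end{abstract}

\maketitle

\section*{Introduction}

A dilute cloud of inertialess spheres settling in a viscous fluid is governed by a transport equation coupled to a Stokes equation \cite{Hofer,Mec1}. The density is carried by an incompressible flow, so it stays bounded and solutions are global \cite{Hofer,Mec3}.

A non-spherical particle behaves differently. Its settling velocity depends on its orientation, and the flow created by the cloud turns it. For bodies of revolution with fore-aft symmetry, the density $f(t,x,p)$ of particles with center $x\in\R^3$ and axis $p\in\mathbb S^2$ is modelled by
\begin{equation}\label{KS}
\left\{
\begin{array}{l}
\partial_t f+\div_x[(V(p)+u)f]+\div_p[H(p,\nabla u)f]=0,\\[2pt]
-\Delta u+\nabla q=\rho g,\qquad \div u=0,\qquad \rho=\int_{\mathbb S^2}f\,dp,
\end{array}\right.
\end{equation}
with $u\to0$ at infinity. Here $g\ne0$ is the gravity vector, $(\nabla u)_{ij}=\partial_ju_i$, and
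$$
V(p)=\kappa g+\gamma(p\cdot g)p,\qquad
H(p,G)=(\mathbb I-p\otimes p)\Big(\frac{1+B}2G-\frac{1-B}2G^\top\Big)p .
$$
The second formula is Jeffery's law \cite{Jeffery}. Spheroids other than the sphere have $\gamma\neq0$ and $0<|B|<1$. Slender rods have $\gamma>0$ and $B=1$.

Koch and Shaqfeh \cite{KS} found that a homogeneous suspension is linearly unstable in this model, and settling fibres do gather in dense packets in experiments \cite{HG}. Helzel and Tzavaras \cite{HT} studied cluster formation for rods. Chen, Li and Liu \cite{CLL} obtained global weak solutions for a two-dimensional version with diffusion. Without diffusion, the rod model is locally well posed, see H\"ofer \cite[Chapter 8]{these}. Mecherbet \cite{Mec2} derived a closely related system for pairs of spheres, assuming that the dilution of the cloud persists, and her existence results are also local in time.

This leaves open whether the clustering mechanism can produce a singularity. The field $\nabla u$ is as singular as a Coulomb force, and classical solutions of the Vlasov--Poisson system are global \cite{Pf}. In \eqref{KS}, moreover, the slip velocities $V(p)$ are bounded. We show that singularities form nevertheless.

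\subsection{Main result}

\begin{thrm}\label{thm}
Assume $\gamma\ne0$ and $B\notin\{-1,0\}$. Let $T>0$ and $\alpha>0$. There exist a point $x_*$ and a nonnegative $f_0\in C_c^\infty(\R^3\times\mathbb S^2)$, with $\|\rho_0\|_{L^1}+\|\rho_0\|_{L^\infty}\le\alpha$, such that the solution of \eqref{KS} is smooth on $[0,T)$, satisfies $|u|\le\alpha$, and
$$
\lim_{t\uparrow T}\|\rho(t)\|_{L^q(\{|x-x_*|<r\})}=\infty\qquad\text{for all } r>0,\ q\in(3,\infty].
$$
\end{thrm}

\begin{rmrk}
If $\gamma=0$, then $\rho$ is transported by a divergence-free field. If $B=0$, then $f$ is constant along characteristics. In both cases $\rho$ is bounded and smooth solutions are global, see Appendix \ref{app}. Global regularity for \eqref{KS} is therefore decided for all values of the parameters, except in the limiting case $B=-1$ of flat discs.
\end{rmrk}

\begin{rmrk}
In the pair model of \cite{Mec2}, the direction of the line of centers obeys Jeffery's law with $B=1$, while $\kappa$ and $\gamma$ depend on the distance between the spheres. Freezing this distance gives \eqref{KS}. The theorem does not cover a variable distance. We also make no claim that the singularity is stable.
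\end{rmrk}

The mechanism is the following. Particles with axes $p_\pm=(\pm1,0,1)/\sqrt2$ drift past each other horizontally. A stream of particles with axes near $p_-$ can be aimed at a small ball which travels with the velocity $V(p_+)$. We call such a stream a \emph{beam}, and the ball its \emph{core}. By shaping the cross-section of the beam, we prescribe a polynomial flow in the core.

A much lighter group of particles, with axes near $p_+$, rides in the core. A constant strain aligns these particles exponentially fast. The other terms of the polynomial hold them in place and finally aim them at a much smaller core, where the roles of $p_+$ and $p_-$ are exchanged.

Read backward in time, the alignment spreads the orientations of the second beam, and its density becomes small and smooth. For this to work, the graph $p=p(x)$ on which the beam is concentrated must be kept under control to high order. This is a finite-dimensional control problem.

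The idea of a solution which builds a smaller and faster copy of itself is due to Tao \cite{Tao}. Singularities made of infinitely many layers with separated scales appear in the work of C\'ordoba, Mart\'inez-Zoroa and Zheng \cite{CMZ}. Blow-up for a kinetic equation with bounded velocities was proved in chemotaxis by Bournaveas and Calvez \cite{BC}, using a virial argument. Our stability estimates compare trajectories as in Hauray and Jabin \cite{HJ}, with the anisotropic norm of Lazarovici and Pickl \cite{LP}.

\subsection{Outline of the paper}
Section \ref{s1} describes the flows generated by stationary beams. Section \ref{s2} solves the control problem. Section \ref{s3} contains stability and regularity estimates. In Section \ref{s4} we add a beam to a given solution near the final time, and in Section \ref{s5} we follow it back to the initial time. Theorem \ref{thm} is proved in Section \ref{s6}. Standard estimates are collected in Appendix \ref{app}.

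\subsection{Notations}
After a change of frame and of units, $\kappa=0$ and $g=e_3$. We write $\K\rho=\Phi e_3*\rho$, where $\Phi$ is the Oseen tensor, and $x=(s,y)$ with $s=x_1$, $y=(x_2,x_3)$. The singularity will be placed at $t=0$, $x=0$.

We use a large constant $A$ and two increasing functions $N(m)\ge m+8A+2$ and $k_*(m)\ge4N(m)$. They are fixed in this order by the proof. Let
$$
\theta_{n+1}=\exp(-\theta_n^{-1/2}),\qquad k_0=k_*(4),\qquad k_{n+1}\in\{k_n,k_n+1\},\qquad k_n\to\infty,
$$
and let $m_n$ be the largest integer with $k_*(m_n)\le k_n$.

At level $n$, the letter $C$ denotes constants depending only on $\gamma,B,A,k_{n+1}$. We take $\theta_0$ so small, and let $k_n$ grow so slowly, that all these constants satisfy
\begin{equation}\label{slow}
C^{n+1}\le\theta_n^{-1/100}.
\end{equation}
This is possible since $\theta_n^{-1/(n+1)}$ tends to infinity, and is large for every $n$ when $\theta_0$ is small.

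Omitting the index $n$, we set
\begin{gather*}
\e=\theta^A,\qquad \tu=\e^4,\qquad \nu=\e^2\theta^k,\qquad d=\nu\tu,\qquad \sigma=\e\nu\theta^{-4},\\
\ell=\lceil\theta^{-2/5}\rceil,\qquad \Lambda=e^{\ell},\qquad R=\theta^{-1/100}.
\end{gather*}
The beam has angular width $\theta$ and flux $\sigma$. The units of length, time and velocity in its core are $d$, $\tu$ and $\nu$. Let $L$ be the least integer such that
\begin{equation}\label{defL}
\exp\big(\tfrac32\e(L-\ell-2)\big)\ge\theta_{n+1}^{-(k-N(m)-3)},
\end{equation}
and let $D=L\tu$. Then $1\le\e L\le\theta^{-1}$. By \eqref{slow},
\begin{equation}\label{sep}
\Lambda_n^C\le\theta_{n+1}^{-1/(100k_n)}.
\end{equation}

We write $X\preceq Y$ if $X\le\theta^{-c}Y$ for an \emph{absolute} constant $c$. We write $X\preceq_jY$ if $c$ may depend on $j$ and $A$, but not on $k$ or $n$. For instance,
\begin{equation}\label{sizes}
\sigma D\preceq d\le\sigma\le\theta^k,\qquad D\preceq\e^3,\qquad R+\Lambda_{n-1}^C+\log(1/d)\preceq1 .
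\end{equation}
Finitely many absolute exponents occur, and $A$ is much larger than all of them.

All the particles that we introduce pass near the origin, move with bounded speed, and are followed for a time at most $6D_0$. All densities are therefore supported in the unit ball.

\section{Stationary beams in a Stokes flow}\label{s1}

For a function $\psi$, the field $U[\psi]=\nabla\partial_3\psi-e_3\Delta\psi$ solves the Stokes equation with force $e_3\Delta^2\psi$. For $\beta,\eta\in\R^2$, let $\mathsf r(\beta,\eta)$ be the distance from the origin to the line $\{(s,\beta+s\eta)\}$. A distribution $F$ of such lines generates the velocity gradient
$$
G_F(x)=\iiint\nabla(\Phi e_3)\big(x-(s,\beta+s\eta)\big)F(\beta,\eta)\,ds\,d\beta\,d\eta .
$$
Let $\mathcal P_k$ be the span of the harmonic polynomials of degree at most $k+3$ and the biharmonic polynomials of degree at most $4$.

\begin{lmm}\label{beam}
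There are smooth functions $F_*\ge0$ and $F[\psi]$, the latter linear in $\psi\in\mathcal P_k$, which are supported in $\{|\eta|\le\theta,\ 1\le\mathsf r\le4\}$ and satisfy
$$
G_{F_*}=0,\qquad G_{F[\psi]}=\nabla U[\psi]\qquad\text{on }\{|x|<1\}.
$$
Moreover $\iint F_*$ is comparable to $1$, and
$$
|F[\psi]|\le C\theta^{-k-3}|\psi|F_*,\qquad
|\partial^jF_*|\le C_j\theta^{-2-j},\qquad
|\partial^jF[\psi]|\le C_{j,k}\theta^{-k-5-j}|\psi|.
$$
For harmonic cubics, $k$ can be replaced by $0$ in these bounds.
\end{lmm}

\begin{proof}
Suppose that $\Psi$ is invariant along a direction, that $\Delta^2\Psi$ has compact cross-section, and that $\nabla^3\Psi$ tends to zero transversally. Then
\begin{equation}\label{liou}
\nabla(\Phi e_3)*\Delta^2\Psi=\nabla U[\Psi],
\end{equation}
because the difference is a biharmonic function of two variables which vanishes at infinity.

Take $F_*=\theta^{-2}\phi_0(\eta/\theta)\phi_1(\mathsf r)$, with nonnegative cutoffs equal to $1$ for $|\eta|\le\theta/2$ and $2\le\mathsf r\le3$. For fixed $\eta$, the lines form a density which is radial about the axis $\R(1,\eta)$. It equals $\Delta^2\Psi$ for a radial $\Psi$ that vanishes within distance $1$ of the axis. Thus \eqref{liou} gives $G_{F_*}=0$.

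For $F[\psi]$ we use a form of Whittaker's representation of harmonic functions. Let $\zeta=x_2+ix_3$ and
$$
n_\lambda(x)=\zeta+2\lambda s-\lambda^2\bar\zeta,\qquad\lambda\in\mathbb C.
$$
This linear form satisfies $\nabla n_\lambda\cdot\nabla n_\lambda=0$. It vanishes on $(1,\eta)$ for $\eta=-2\lambda/(1-|\lambda|^2)\in\mathbb C\simeq\R^2$. For $0\le l\le j$, the coefficient of $\lambda^l$ in $n_\lambda^j$ is
\begin{equation}\label{Hjl}
h_{j,l}=\tbinom jl(2s)^l\zeta^{j-l}+\text{terms of lower degree in }s .
\end{equation}
These polynomials and their conjugates span a space of dimension $2j+1$, hence all homogeneous harmonic polynomials of degree $j$. If $\phi$ is a smooth radial probability density at scale $\theta$, supported in $\theta/10\le|\lambda|\le\theta/5$, then
$$
h_{j,l}=\int n_\lambda^j\,\lambda^{-l}\phi(\lambda)\,d\lambda .
$$
Multiply $n_\lambda^j$ by a cutoff which equals $1$ within distance $2$ of the axis $\R(1,\eta)$ and $0$ beyond distance $3$. Apply $\Delta^2$ and change variables from $\lambda$ to $\eta$. By \eqref{liou}, this defines $F[h_{j,l}]$, bounded by $C\theta^{-l}F_*$.

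Finally, $\Delta(n_\lambda^{j+1}\bar n_\lambda)=2(j+1)|\nabla n_\lambda|^2n_\lambda^j$. For $j\le2$, the same procedure therefore realizes a biharmonic polynomial with Laplacian $h_{j,l}$, whose size and cost are $O(\theta^{-2})$. Correcting it by a harmonic polynomial of degree at most $4$ costs $O(\theta^{-6})$. Taking real parts ends the proof.
\end{proof}

The map $V'=(V_2,V_3)$ is a chart near $p_\pm$. Also $dV_1(p_\pm)=0$ and $V(p_-)-V(p_+)=-\gamma e_1$. The flow $U[\psi]$ changes the slip velocity of a particle with axis $p_+$ at the rate
$$
\mathcal T[\psi]=dV'(p_+)H(p_+,\nabla U[\psi]).
$$
Let $\mathcal G$ be the space of fields $(\partial_2\varphi,(\partial_3-\partial_1)\varphi)$, where $\varphi$ is a harmonic polynomial of degree at most $k+1$.

\begin{lmm}\label{torque}
Every element of $\mathcal G$, and every linear map $\R^3\to\R^2$, equals $\mathcal T[\psi]$ for some $\psi\in\mathcal P_k$ without terms of degree less than $3$.
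\end{lmm}

\begin{proof}
With $\varphi=(\partial_1+\partial_3)\partial_3\psi$, a computation gives
$$
\mathcal T[\psi]=\frac\gamma2\Big(B\partial_2\varphi+\frac{1-B}2\partial_2\Delta\psi,\ \
B(\partial_3-\partial_1)\varphi-(\partial_1+B\partial_3)\Delta\psi\Big).
$$
Directional derivatives are surjective on harmonic polynomials, so we obtain $\mathcal G$. The linear elements of $\mathcal G$ form a space of dimension $5$, since $(x_1+x_3)^2$ is not harmonic. They are annihilated by $(g_2,g_3)\mapsto(\partial_3-\partial_1)g_2-\partial_2g_3$. On $\mathcal T[x_2^3x_3/6]$, this functional equals $\gamma(1+B)/4\ne0$.
\end{proof}

\section{Control of a sheet of particles}\label{s2}

In this section we work in the units of the core. Let
$$
M=\begin{pmatrix}0&-3\\1/3&0\end{pmatrix},\qquad J=\begin{pmatrix}1&0\\0&2\end{pmatrix},
$$
so that $M^2=-\mathbb I$. Let $S(t)=\coth(t)\,\mathbb I$ on $[-\ell,0)$ and $S(t)=M$ for $t\le-\ell-1$, with a smooth interpolation whose bounds do not depend on $\ell$. The matrix $K=\dot S+S^2+\e JM$ is constant on $[-\ell,0)$, and we extend it by this constant to $t\ge0$.

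We consider, for $-L+1\le t\le0$ and $|x|,|v|\le1/4$, the system
\begin{equation}\label{ode}
\dot s=\e B^{-1}x_3+r_1,\qquad \dot y=v+r_2,\qquad \dot v=K(t)y-\e Jv+\mathsf g(t,x)+r_3 .
\end{equation}
The control $\mathsf g(t,\cdot)$ belongs to $\mathcal G$. The error $r(t,x,v)$ satisfies
\begin{equation}\label{delta}
\|r(t)\|_{C^{2k}}\le\delta(t):=\e^{3/2}+\frac{\e^{1/2}}{1+|t+L|},\qquad\text{so that}\quad\int_{-L}^0\delta\le\e^{2/5}.
\end{equation}

Let $Z$ be the germ of a three-dimensional surface through the origin at $t=0$, with tangent space $\{y=0\}$. Assume that, as a graph over this space, its derivatives up to order $k$ are at most $\exp(C\theta^{-3/8})$. We transport $Z$ backward by \eqref{ode}, and denote by $(\bar x,\bar v)(t)$ the trajectory of the origin. When the transported germ is a graph over $x$, we write its Taylor polynomial of degree $k$ as
$$
P(t,\xi)=\bar v+S(t)\xi_y+\Pi(t,\xi),\qquad \xi=x-\bar x,\qquad\Pi(t,0)=0.
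$$

\begin{lmm}\label{kalman}
Let $\mathcal L\Pi=-(M\xi_y)\cdot\nabla_y\Pi-M\Pi$. The system
$$\dot\Pi=\mathcal L\Pi+\mathsf g-\mathsf g(0),\qquad \mathsf g\in\mathcal G,$$
is controllable on the polynomials of degree at most $k$ which vanish at $0$.
\end{lmm}

\begin{proof}
By Kalman's criterion \cite[Chapter 1]{Coron}, we must show that the smallest $\mathcal L$-invariant space containing the controls is the whole space. We complexify. The operator $\mathcal L$ commutes with multiplication by $s$. By \eqref{Hjl}, $\mathcal G$ contains $s^l\zeta^j(1,i)$ and its conjugate for $j+l\le k$, up to terms of lower degree in $s$. By induction on $l$, it suffices to show that $\zeta^j(1,i)$ and $\bar\zeta^j(1,-i)$ generate all homogeneous fields of degree $j$ in $y$.

In the coordinates $\upsilon=x_2/3+ix_3$ and $\bar\upsilon$, we have $M=\operatorname{diag}(i,-i)$. Up to a factor, the two fields are
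$$
(2\upsilon+\bar\upsilon)^j(-1,2)\qquad\text{and}\qquad(\upsilon+2\bar\upsilon)^j(2,-1).
$$
The operator $\mathcal L$ is diagonal on monomials. Its eigenspaces in degree $j$ are spanned by $(\upsilon^a\bar\upsilon^{j-a},0)$ and $(0,\upsilon^{a+1}\bar\upsilon^{j-a-1})$, for $-1\le a\le j$, omitting monomials with a negative exponent. For $0\le a<j$, the projections of our two fields on this eigenspace have determinant
$$
\tbinom ja\tbinom j{a+1}2^j(\tfrac12-8)\ne0.
$$
For $a=-1$ and $a=j$, the eigenspace is a line and the projections are nonzero.
\end{proof}

\begin{prpstn}\label{control}
There is a finite-dimensional compact convex set of controls $\mathsf g$, supported in $[-L+1,-1]$ and with time derivatives of order $j$ bounded by $C_{j,k}$, with the following property. To $(r,Z)$ one can continuously associate a control in this set such that
\begin{enumerate}
\item $|\bar x|+|\bar v|\le\e^{1/3}$ on $[-L+1,0]$;
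\item for $t\le-1$ the germ is a graph, and $|\nabla\Pi(t,0)|\le\e^{1/3}$;
\item $\sup|\Pi|+\int|\Pi|\,dt\le\e^{1/3}$ on $[-L+1,-\ell-1]$.
\end{enumerate}
\end{prpstn}

\begin{proof}
Write \eqref{ode} as $\dot x=\mathsf F$, $\dot v=\mathsf G$. Invariance of the graph means that
\begin{equation}\label{graph}
\partial_tP+\nabla P\,\big(\mathsf F(t,\bar x+\xi,P)-\dot{\bar x}\big)-\mathsf G(t,\bar x+\xi,P)=O(|\xi|^{k+1}).
\end{equation}
This is a closed system of differential equations for the coefficients of $\Pi$. It is triangular with respect to the degree.

We proceed backward on the intervals $[i-1,i]$, $i=0,-1,\dots,-L+2$. For $i\ge-\ell$, let $Y=(\bar y,\bar v)$ and take $\mathsf g$ independent of $x$. For $i\le-\ell-1$, let $Y=(\bar y,\bar v,\Pi)$. The linear model for $Y$ consists of $\dot{\bar y}=\bar v$, $\dot{\bar v}=K\bar y+\mathsf g(t,0)$, together with the system of Lemma \ref{kalman} in the second case. It is controllable. Hence a smooth control supported in $(i-1,i)$, depending linearly on $c_i$, steers the value $c_i$ at time $i$ to $0$ at time $i-1$. Our set consists of these controls with $|c_i|\le1$. The feedback rule is $c_i=Y(i)$.

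The true equations for $Y$ differ from the model by
$$O\big(\delta+(\e+|\bar s|+|Y|)(|Y|+|c_i|)\big).$$
While $Y$ and $\bar s$ are small, we get
$$
|Y(i-1)|\le\tfrac12|Y(i)|+C\delta(i),\qquad\sup_{[i-1,i]}|Y|\le C\big(|Y(i)|+\delta(i)\big).
$$
Moreover $|\dot{\bar s}|\le C\e|Y|+\delta$. Summation and \eqref{delta} give the result, once we know that $\nabla\Pi(t,0)=O(\e^{1/2})$ on $[-\ell-1,-1]$ and that $\Pi(-\ell-1)=O(\e^{1/2})$.

The system $\dot s=0$, $\ddot y=y$ carries $\{y=0\}$ to $\{v=\coth(t)y\}$. So at $t=-1$ the germ is a graph, the linear part of $\Pi$ is $O(\e^{1/2})$, and the other coefficients are at most $\exp(C\theta^{-3/8})$. On $[-\ell,-1]$, equation \eqref{graph} reads
$$
\dot\Pi=-\coth(t)(\xi_y\cdot\nabla_y\Pi+\Pi)-\nabla_y\Pi\,\Pi+\dots
$$
The dots denote a polynomial in the coefficients of $\Pi$, with the same triangular structure and with coefficients $O(\e^{1/2})$. The first term is a backward contraction at rate at least $1$. So the linear part of $\Pi$ stays $O(\e^{1/2})$. Induction on the degree then gives
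$$|\Pi(t)|\le\exp(C\theta^{-3/8}-|t|/2)+C\e^{1/2}.$$
Since $\ell\ge\theta^{-2/5}$, this is $O(\e^{1/2})$ at $t=-\ell$. The same bound holds during the next unit of time.
\end{proof}

\section{Stability and regularity estimates}\label{s3}

A \emph{motion with external field $e$} is a smooth nonnegative solution of the transport equation in \eqref{KS} with $u=\K\rho+e$ and $\div e=0$. Its \emph{trajectories} are the characteristics $z=(x,p)$ issued from its support.

Fix a level $n$ and a curve $X(t)$, and set $\varrho=d+|x-X(t)|$. A motion on an interval of length at most $1$ is \emph{spread} if $\rho\le2R$. A motion on a subinterval of $[-3D,3D]$ is \emph{focused} if it is a sum $f_\flat+f_\sharp$ of two nonnegative transported densities such that
\begin{itemize}
\item $\rho_\flat\le R$, and $\varrho\ge D$ on the support of $f_\flat$;
\item $\rho_\sharp\preceq\sigma\varrho^{-2}$, and for each trajectory of $f_\sharp$ there is a time $\tau$ such that $\varrho$ is comparable to $d+|t-\tau|$ along it.
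\end{itemize}
In the focused case, Lemma \ref{kernel} gives $|\nabla\K\rho|\preceq\sigma/\varrho+1$. Along every trajectory,
\begin{equation}\label{along}
\int\frac{dt}\varrho\le C\log\frac1d,\qquad\int\frac{dt}{\varrho^2}\le\frac Cd,\qquad\int|\nabla\K\rho|\,dt\preceq D .
\end{equation}

\begin{lmm}\label{stab}
Consider two motions which are images of the same measure under trajectories $z$ and $z'$. Suppose that one of them has no external field and the other has the external field $e$. Let $E\ge\exp(-\theta^{-3/5})$.
\begin{enumerate}
\item If both are focused, $z=z'$ at some time, and $|e|+\varrho|\nabla e|\le E\le\sigma^{7/4}$, then $|x-x'|+D|p-p'|\preceq DE$.
\item If both are spread, $|z-z'|\le E$ at some time, and $|e|+|\nabla e|\le E\le\theta_{n+1}$, then $|z-z'|\le\Lambda E$.
\end{enumerate}
\end{lmm}

\begin{proof}
(1) By a continuity argument we may assume $|x-x'|\le d/10$. Fix $\varrho_*\in(d,D)$. Let $Y$ be the supremum of $|x-x'|+D|p-p'|$. Let $Y_*$ be the supremum of $|x-x'|$ over the particles and times for which $\varrho\le\varrho_*$. Add $DE$ to both quantities, so that their logarithms are $\preceq1$ in modulus.

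Apply Lemma \ref{kernel} to $\rho_\flat$, and separately to the parts of $\rho_\sharp$ where $\varrho\le\varrho_*$ and where $\varrho>\varrho_*$. This gives
\begin{align*}
|\dot p-\dot p'|&\preceq\frac{\sigma Y_*}{\varrho^2}+\frac{\sigma Y}{(\varrho+\varrho_*)^2}+Y+\Big(\frac\sigma\varrho+1\Big)\frac YD+\frac E\varrho,\\
|\dot x-\dot x'|&\preceq|p-p'|+\Big(\frac\sigma\varrho+1\Big)Y+E .
\end{align*}
Integrating with \eqref{along}, and using $\sigma D\preceq d$, we obtain
$$
Y\le\theta^{-c}\big(Y_*+(d/\varrho_*+D)Y+DE\big).
$$
Choose $\varrho_*=\theta^{-c-1}d$. Then $Y\preceq Y_*+DE$.

Now consider a particle with $\varrho(t)\le\varrho_*$. At any other time $t'$, it satisfies $|t-t'|\le C(\varrho(t')+\varrho_*)\preceq\varrho(t')$. Integrating the first inequality twice therefore gains a factor $\varrho$, and yields $Y_*\preceq DY+DE$. Since $D\preceq\e^3$, the two bounds give $Y\preceq DE$.

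(2) Lemma \ref{kernel} with $r=1$ shows that
$$E+\theta^{-3/10}\sup|x-x'|+\sup|p-p'|$$
grows at an exponential rate at most $CR\theta^{-3/10}\le\theta^{-1/3}$.
\end{proof}

\begin{lmm}\label{reg}
Let $f$ be focused or spread, with $\|e\|_{C^{j+1}}\le1$ and $j\ge1$. Put $Y_j(t)=\log(2+\|f(t)\|_{C^j})$. If $Y_1(t_0)\le\theta^{-2/5}$, then
$$
Y_j(t)\le C_j\big(\theta^{-1/3}+Y_j(t_0)\big).
$$
In the spread case, the same bound holds for the logarithm of the derivatives of the characteristic flow up to order $j$.
\end{lmm}

\begin{proof}
As long as $Y_1\le\theta^{-1/2}$, estimate \eqref{logest} gives $|\nabla^2u|\le CR\theta^{-1/2}$ in the spread case, and $|\nabla^2u|\preceq\sigma/\varrho^2+1$ in the focused case.

In the first case, measure tangent vectors by $\theta^{-1/4}|\delta x|+|\delta p|$. They grow at rate at most $CR\theta^{-1/4}$. In the second case, use $|\delta x|/\varrho+|\delta p|$. By \eqref{along}, this quantity grows at most by a factor $d^{-C}$. In both cases, the linearized flow between any two times is bounded by $\exp(\theta^{-1/3})$ along the trajectories.

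We have $f(t,z(t))=f(t_0,z(t_0))\exp(-\int\div_pH)$. Differentiating this formula and using Duhamel's formula in the variational equations, we get
$$
\sup Y_j\le C_j\big(\theta^{-1/3}+Y_j(t_0)+\log(2+\sup\|u\|_{C^{j+1}})\big).
$$
For $j=1$ this improves the assumption $Y_1\le\theta^{-1/2}$, which therefore persists. For $j\ge2$, estimate \eqref{logest} gives $\|u\|_{C^{j+1}}\le C_je^{Y_{j-1}}Y_j$, and we conclude by induction.
\end{proof}

\section{Construction of a focusing beam}\label{s4}

We work at level $n$, for $|t|\le3D$. We are given a smooth solution $(\bar f,\bar u)$ of \eqref{KS} such that
\begin{equation}\label{back}
\|\bar f\|_{C^{2k}_{t,x,p}}\le\bar\Lambda:=\Lambda_{n-1},\qquad\bar f=0\quad\text{for }|x|\le d_{n-1}/4 .
\end{equation}
For $n=0$ we take $\bar f=0$ and $\bar\Lambda=1$. Note that $1/d_{n-1}\le\bar\Lambda$ and $\bar\Lambda^C\le R$. We describe the case of even $n$. For odd $n$, the construction is reflected by $x_1\mapsto-x_1$, which exchanges $p_+$ and $p_-$.

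\subsection{The beam without its own field}
Let $(X^0,\bar p)$ be the characteristic of $\bar u$ which equals $(0,p_+)$ at $t=0$. Then $|\bar p-p_+|\preceq D$. For small $\tau$ and $\eta$, there is a unique $\pi(\tau,\eta)$ near $p_-$ such that
$$
\omega(\tau,\eta):=V(\pi(\tau,\eta))-V(\bar p(\tau))\quad\text{is parallel to }(1,\eta).
$$
The first component $\omega_1$ is close to $-\gamma$.

For $p$ near $p_+$, choose smoothly a unit vector $p^\perp$ orthogonal to $p$, with $p_+^\perp=(1,0,-1)/\sqrt2$. Choose also a homogeneous harmonic cubic $\psi_p$ with
$$
\nabla U[\psi_p]=B^{-1}(p\otimes p-p^\perp\otimes p^\perp).
$$
Fix a control $\mathsf g$ in the set of Proposition \ref{control}. Lemma \ref{torque} provides $\psi_{\mathsf g}(t)$, linear in $(K(t),\mathsf g(t))$, such that $\mathcal T[\psi_{\mathsf g}(t)]=K(t)y+\mathsf g(t,\cdot)$. Let $\chi$ be a cutoff supported in $[-L,L]$ and equal to $1$ on $[-L+1,L-1]$, with bounded derivatives.

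The particles of the beam have labels $a=(\tau,\beta,\eta)$, with $|\tau|\le D$, $|\beta|\le5$, $|\eta|\le\theta$. They carry the mass $\mu(a)\,da$, where
\begin{equation}\label{mu}
\mu(a)=|\omega_1(\tau,\eta)|\,\chi(\tau/\tu)\Big(\sigma F_*+\e\nu F[\psi_{\bar p(\tau)}]+\nu^2F[\psi_{\mathsf g}(\tau/\tu)]\Big)(\beta,\eta).
\end{equation}
By Lemma \ref{beam}, the last two terms in the bracket are at most $\sigma F_*/2$ in total. Hence $0\le\mu\preceq\sigma$. Also $\|\mu\|_{C^j}\preceq_j\sigma$.

Let $Z^0(t;a)$ be the characteristic of $\bar u$ which equals $(X^0(\tau)+(0,d\beta),\pi(\tau,\eta))$ at time $\tau$. We write it as $(X^0(t)+x^0,p^0)$, and regard $x^0,p^0$ as functions of $h=t-\tau$ and $a$. Put $\hh=d+|h|$. Then
\begin{equation}\label{free}
x^0=(0,d\beta)+h\big(\omega(\tau,\eta)+r^0\big).
\end{equation}
Here $r^0$ and $p^0$ are functions of $(h,\tau,d\beta,\eta)$ with $C^{k+1}$ norm at most $\bar\Lambda^C$, and $r^0=0$ when $(h,\beta)=0$. In particular, $|x^0|$ is comparable to $\hh$.

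\begin{lmm}\label{envelope}
Fix $t$. Let $f\preceq\sigma/d^2$ be supported on points $(x,p)$ which satisfy, for some label,
$$|x-x^0|\preceq d,\qquad|x-x^0|\le|x^0|/2,\qquad|p-p^0|\preceq\sigma.$$
Then $\int f\,dp\preceq\sigma(d+|x|)^{-2}$.
\end{lmm}

\begin{proof}
It suffices to show that the orientations present at $x$ form a set of diameter $\preceq d/|x|$. This is trivial if $|x|\preceq d$. Otherwise we may replace $\beta$ by $0$, which changes $(x^0,p^0)$ by $\preceq d$. For $\beta=0$, formula \eqref{free} shows that $(h,\eta)\mapsto(x^0_1,x^0_2/x^0_1,x^0_3/x^0_1)$ has an inverse with Lipschitz constant $\preceq1$. So $x$ determines $(h,\eta)$, and hence $p^0$, up to $\preceq d/|x|$. Finally, $\sigma\preceq d/D\le Cd/|x|$.
\end{proof}

Let $\rho^0(t,\cdot)$ be the image of $\mu$ under $x^0$, and let $w=\K\rho^0$. The corresponding density in $(x,p)$ is comparable to $\mu/d^2$ where the particles cross $\{s=0\}$. It changes by a factor at most $2$ along the trajectories. Lemmas \ref{envelope} and \ref{kernel} give the first of the estimates
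\begin{equation}\label{w}
|w|+(d+|x|)|\nabla w|\preceq\sigma,\qquad|\partial_t^i\nabla^jw|\preceq_{i+j}\sigma(d+|x|)^{-j}\quad(i+j\le k).
\end{equation}

For the second one, write
$$\rho^0(t,x)=\int\mu(t-h,\beta,\eta)\,\delta_0\big(x-x^0(h;t-h,\beta,\eta)\big)\,dh\,d\beta\,d\eta$$
and use a dyadic partition of unity in $h$. On a piece where $|h|\sim r\ge d$, the map $(h/r,\eta)\mapsto x^0/r$ is nondegenerate for fixed $\beta$. On the piece $|h|\le2d$, the map $(h/d,\beta)\mapsto x^0/d$ is nondegenerate for fixed $\eta$. By \eqref{free}, the derivatives of these maps, including those in $t$, are at most $\bar\Lambda^C$. Lemma \ref{push} gives $|\partial_t^i\nabla^j\rho^0|\preceq_{i+j}\sigma(d+|x|)^{-2-j}$. In the convolution with $\Phi$, we put the derivatives on $\rho^0$ within distance $(d+|x|)/2$ of $x$, and on $\Phi$ elsewhere. This proves \eqref{w}.

\subsection{An approximate solution}
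The center of the core is
$$X(t)=X^0(t)+\int_0^tw(t',0)\,dt'.$$
Let $f^1_\flat$ be the motion with external field $w(t,\cdot-X(t))$ which equals $\bar f$ at $t=-3D$, and let $\bar u^1=\K\rho_\flat^1$. The support of $f_\flat^1$ stays in $\{|x|\ge d_{n-1}/8\}$, where the space derivatives of the external field are at most $\bar\Lambda^C\sigma$. Since $\bar\Lambda^CD\ll1$, Gronwall's lemma gives
\begin{equation}\label{old}
\|f^1_\flat(t)-\bar f(t)\|_{C^k}\preceq\sigma D.
\end{equation}
By the equation and \eqref{w}, the space-time derivatives of order $j<k$ of this difference are $\preceq_j\sigma$.

Let $(X(t)+x^1,p^1)$ be the characteristic of $\bar u^1+w(t,\cdot-X)$ which equals $(X(\tau)+(0,d\beta),\pi(\tau,\eta))$ at time $\tau$. Let $f_\sharp^1$ be the image of $\mu$ under these characteristics.

\begin{lmm}\label{first}
For $j\le k-3$, and with derivatives taken at fixed $h$,
$$
\hh^{-1}|\partial_a^j(x^1-x^0)|+|\partial_a^j(p^1-p^0)|\preceq_j\sigma .
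$$
For $j=0$ the exponent is absolute.
\end{lmm}

\begin{proof}
The pairs $(x^0,p^0)$ and $(x^1,p^1)$ coincide at $h=0$. They solve the same equations, except that for the second one the fluid velocity is perturbed by
$$
\mathsf e(t,x)=\bar u^1(t,X+x)-\bar u(t,X^0+x)+w(t,x)-w(t,0).
$$
For $|x|\le CD$, this field satisfies the bounds \eqref{w}. Let $Y_j(h)$ be the quantity to be estimated. We have $|\partial_a^jx^0|\preceq\hh$. By the chain rule and induction on $j$,
\begin{align*}
|\partial_h\partial_a^j(p^1-p^0)|&\le\bar\Lambda^CY_j+\theta^{-c_j}\sigma\hh^{-1}(1+Y_j),\\
|\partial_h\partial_a^j(x^1-x^0)|&\le C|\partial_a^j(p^1-p^0)|+\bar\Lambda^C\hh Y_j+\theta^{-c_j}\sigma(1+Y_j).
\end{align*}
Here $c_j$ depends only on $j$ and $A$, and $c_0$ is absolute. Integration from $h=0$ gives
$$\sup Y_j\le\big(\bar\Lambda^CD+\theta^{-c_1-1}\sigma\big)\sup Y_j+\theta^{-c_j-1}\sigma,$$
because the terms containing $Y_j$ involve only $\nabla\mathsf e$ and $\nabla^2\mathsf e$. The first term on the right is absorbed.
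\end{proof}

By Lemmas \ref{first} and \ref{envelope}, $f^1=f^1_\flat+f^1_\sharp$ is a focused motion. Its external field is $e=w(t,\cdot-X)-\K\rho^1_\sharp$. On the dyadic piece $\hh\sim r$, the two densities which generate $e$ differ by a displacement $\preceq\sigma r$. Summing the bounds of Lemma \ref{kernel} over $r$, we get
\begin{equation}\label{residual}
|e|+\varrho|\nabla e|\preceq\sigma^2 .
\end{equation}

\subsection{The exact solution}

\begin{prpstn}\label{exact}
The solution $f=f_\flat+f_\sharp$ of \eqref{KS} which equals $f^1$ at $t=-3D$ exists on $[-3D,3D]$ and is focused. It vanishes for $|x-X(t)|\le d/2$. Its trajectories differ from those of $f^1$ by $\preceq\sigma^2D$ in position and by $\preceq\sigma^2$ in orientation. For every $j$,
\begin{equation}\label{crude}
\log\big(2+\|f\|_{C^j_{t,x,p}}\big)\le C_{j,k}\Big(\theta^{-1/3}+\log\big(2+\|\bar f\|_{C^j_{t,x,p}}\big)\Big).
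\end{equation}
Moreover, a motion which equals $f$ at some time, and whose external field satisfies $|e|+\varrho|\nabla e|\le\sigma^{7/4}$, is focused.
\end{prpstn}

\begin{proof}
Suppose that the trajectories stay within $\sigma^{3/2}$ of those of $f^1$, and that the densities change along them by a factor at most $4$. Then the solution is focused, by Lemma \ref{envelope}. Lemma \ref{stab}(1) with \eqref{residual} improves the first assumption, and \eqref{along} improves the second. Both therefore persist, and the solution continues since $\rho$ is bounded. The same argument proves the last assertion. The core is empty by \eqref{free} and Lemma \ref{first}, because $\mathsf r\ge1$ on the support of $\mu$.

It remains to prove \eqref{crude}. The two approximate beams solve linear transport equations, with data on a moving plane which they cross transversally. Their linearized flows are at most $d^{-C}$, as one sees with the norm $|\delta x|/\varrho+|\delta p|$. Their $C^j$ norms are thus polynomial in $1/d$ and in the $C^j_{t,x}$ norms of the transporting field and its gradient. For $f^1_\flat$ we use \eqref{tame}. Following the construction from $\bar f$ to $w$, then to $f^1_\flat$ and $f^1_\sharp$, we obtain \eqref{crude} for $f^1(-3D)$. Lemma \ref{reg} propagates this bound, and the equation gives the time derivatives.
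\end{proof}

\subsection{The flow in the core}
Introduce the variables
$$
\hat t=\frac t\tu,\qquad\hat x=\frac{x-X(t)}d,\qquad v=\frac{V'(p)-V'(\bar p(t))}\nu+\e B^{-1}(0,\hat x_1).
$$

\begin{lmm}\label{core}
For $-L+1\le\hat t\le0$, the characteristics of $u=\K\rho$ satisfy \eqref{ode}--\eqref{delta} in these variables. For $-L-1\le\hat t\le-L+1$, the same holds with $\chi K$ in place of $K$.
\end{lmm}

\begin{proof}
Fix $t$ and let $|\hat x|\le1/4$. The particle with label $(t-h,\beta,\eta)$ is located at
$$X(t)+(0,d\beta)+h\,\omega(t,\eta),$$
up to an error $\preceq\sigma\hh+\hh^2$. This follows from \eqref{free}, Lemma \ref{first} and Proposition \ref{exact}. Its distance to the core is at least a multiple of $\hh$. Discarding the error changes $\nabla\K\rho_\sharp$ in the core by
$$
\preceq\sigma\int_{|h|\le4D}(\sigma\hh+\hh^2)\hh^{-3}\,dh\preceq\sigma^2/d .
$$
Next replace $\mu(t-h,\cdot)$ by $\mu(t,\cdot)$ for all $h\in\R$. The kernel is $O(\hh^{-2})$. By \eqref{mu}, the change is
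$$
\preceq\frac\sigma{\tu+|t+D|}+\sigma+\frac{\nu^2\theta^{-k}}\tu .
$$
These three terms come from the variation of $\chi$, of $\bar p$ and of $\psi_{\mathsf g}$. What remains is a stationary beam, whose field is given by Lemma \ref{beam}. In these estimates, each further space derivative costs a factor $C/d$.

The values of $\K\rho_\sharp(t,X)$ and $w(t,0)$ differ by $\preceq\sigma^2$. Also $\K\rho_\flat(t,X+x)-\bar u(t,X^0+x)$ and its space derivatives are $\preceq\sigma D$ in the core, by \eqref{old} and because the sources are far away. Altogether,
$$
u(t,X+d\hat x)=\bar u(t,X^0+d\hat x)+w(t,0)+\chi\big(\e\nu U[\psi_{\bar p}]+\nu^2U[\psi_{\mathsf g}]\big)(\hat x)+\tilde r(t,\hat x),
$$
where
$$
|\tilde r(t,0)|\preceq\e^2\nu,\qquad\|\nabla_{\hat x}\tilde r\|_{C^{2k}}\preceq\nu^2\Big(\e^2+\frac\e{1+|\hat t+L|}\Big).
$$

We subtract the equations of $X$ and $\bar p$ from those of a characteristic. In the new units, the contributions of $\bar u$ are $\preceq\tu$. Since $dV_1(p_+)=0$, the slip velocity contributes $\preceq D$ to $d\hat x_1/d\hat t$.

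At $p_+$ we have $U[\psi_{p_+}]=B^{-1}(x_3,0,x_1)$. Its first component gives the first equation of \eqref{ode}, and the other two have been included in $v$. The field $H(\cdot,\nabla U[\psi_{\bar p}])$ vanishes exactly at $\bar p$. For $\bar p=p_+$, its linearization has eigenvalue $-1$ on $e_2$ and $-2$ on $p_+^\perp$, so it equals $-J$ in the chart $V'$. Finally, $U[\psi_{\mathsf g}]$ contributes $\mathcal T[\psi_{\mathsf g}]=Ky+\mathsf g$.

All remaining terms are $\preceq\e^2$ in $C^{2k}$ where $\chi=1$, and $\preceq\e$ for $|\hat t+L|\le1$. This gives \eqref{delta}.
\end{proof}

We now choose the control. With $u$ in the role of $\bar u$, and with $p_+$ and $p_-$ exchanged, define the characteristics $Z^0(t;a)$ of the next level. Set
\begin{equation}\label{Z}
Z(t;\tau,\eta)=Z^0(t;\tau,0,\eta).
\end{equation}
Then $Z(0;0,0)=(0,p_+)$. At this point, the $\eta$-derivatives span the orientation directions. The spatial part of the $\tau$-derivative is $V(p_-)-V(p_+)=-\gamma e_1$. Hence, in the variables of the core, $Z(0;\cdot)$ is a surface tangent to $\{y=0\}$ at the origin.

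In the induction below, \eqref{crude} bounds the derivatives of this surface by $\exp(C\theta^{-3/8})$. The surface and the error $r$ of Lemma \ref{core} depend continuously on $\mathsf g$. Proposition \ref{control} thus defines a continuous map from the set of controls to itself. \emph{We choose for $\mathsf g$ a fixed point, given by Brouwer's theorem.} The conclusions of Proposition \ref{control} then hold for the true characteristics \eqref{Z}.

\section{Continuation to the initial time}\label{s5}

Let $T_0=3D_0$. We construct smooth nonnegative solutions $f^n$ on $[-T_0,3D_n]$ with the following properties.
\begin{enumerate}
\item[(P1)] On $[-3D_n,3D_n]$, $f^n$ is the solution of Section \ref{s4} with $\bar f=f^{n-1}$, where $f^{-1}=0$.
\item[(P2)] $\log(2+\|f^n\|_{C^j_{t,x,p}})\le C_{j,k_n}^{n+1}\theta_n^{-1/3}$ for all $j$.
\item[(P3)] $\rho^n\le R_n$ for $t\le-D_n-\tu_n$.
\end{enumerate}
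For the orders used in Section \ref{s4}, \eqref{slow} shows that the right-hand side of (P2) is at most $\theta_n^{-3/8}$. Together with the emptiness of the core, this gives \eqref{back} at level $n+1$. For $n=0$ the three properties follow from Proposition \ref{exact}, since $\rho_\sharp\preceq\sigma/\tu^2$ for $t\le-D-\tu$.

\begin{prpstn}\label{step}
Given $f^n$, the solution in {\rm(P1)} at level $n+1$ extends to $[-T_0,3D_{n+1}]$ and satisfies {\rm(P2)} and {\rm(P3)}. On this interval, $|u^{n+1}-u^n|\le\theta_{n+1}$, and the trajectories of $f^{n+1}_\flat$ are within $\theta_{n+1}$ of those of $f^n$. Moreover,
\begin{equation}\label{cauchy}
\|f^{n+1}(t)-f^n(t)\|_{C^{m_n-2}}\le\theta_{n+1}\qquad\text{for }t\le-D_n-\tu_n .
\end{equation}
\end{prpstn}

\begin{proof}
Parameters without an index belong to level $n$. Put $N=N(m)$ and
$$\vartheta=\theta_{n+1},\qquad t_0=-3D_{n+1},\qquad t_1=-D-\tu.$$
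We solve \eqref{KS} backward from $t_0$, and write the solution as $f_\flat+f_\sharp$. Here $f_\flat(t_0)=f^n(t_0)$, and $f_\sharp$ is the image of the weight $\mu$ of level $n+1$ under trajectories $z(t;a)$. We shall use repeatedly that $\Lambda^C\le\vartheta^{-1/(100k)}$ and $L+1/d\le\Lambda$.

We have $d_{n+1}\le\sigma_{n+1}\le\vartheta^k$. Apply Lemma \ref{first} at $h=t_0-\tau$, estimating the $h$-derivatives by the equations of motion. If $N(m)$ is large enough, we obtain
\begin{equation}\label{start}
\|z(t_0;\cdot)-Z(t_0;\cdot)\|_{C^m_a}\le\vartheta^{k-N}.
\end{equation}

\medskip\noindent\emph{Step 1. The bootstrap assumption.}
On $[t_1,t_0]$, we argue as long as
\begin{equation}\label{boot}
\|\K\rho_\sharp(t)\|_{C^{m+1}}\le\vartheta^{k-N}.
\end{equation}
The density $f_\flat$ is a motion with external field $\K\rho_\sharp$. It is focused by Proposition \ref{exact}. By Lemma \ref{stab}(1), its trajectories are within $\Lambda\vartheta^{k-N}$ of those of $f^n$. They stay at distance at least $d/3$ from $X$. In the core, the velocity field is therefore $u^n+e$, with
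$$\|e\|_{C^{m+1}}\le\Lambda^C\vartheta^{k-N}.$$
We claim that $z(t;a)$ stays in the core, and that
\begin{equation}\label{claim}
\|z(t;\cdot)\|_{C^m}\le\Lambda^C,\qquad|\det\partial_{\tau,\eta}x(t;a)|\ge\vartheta^{8A+1}.
\end{equation}

Assume this for the moment. Apply Lemma \ref{push} for each $\beta$, and integrate in $\beta$. This gives $\|\rho_\sharp\|_{C^{m-1}}\le\vartheta^{k-N_0}$, where $N_0$ depends only on $m$ and $A$, and \emph{not on $N$}. Gronwall's lemma, with Lipschitz constant $\Lambda^C$, gives the rough bound $\|\rho_\sharp\|_{C^m}\le\exp(\vartheta^{-1/2})$. By \eqref{logest} with $\delta=e^{-1/\vartheta}$,
$$\|\K\rho_\sharp\|_{C^{m+1}}\le\vartheta^{k-N_0-2}.$$
We require $N\ge N_0+3$. Then \eqref{boot} holds strictly at $t_0$ and persists on $[t_1,t_0]$. Steps 2 and 3 prove the claim.

\medskip\noindent\emph{Step 2. The times $\hat t\ge-\ell-1$.}
Gronwall's lemma in the variables of the core costs a factor $e^{C\ell}=\Lambda^C$. So $Z$ has derivatives up to order $k+1$ bounded by $\Lambda^C$. It stays within $\Lambda^C\vartheta$ of the trajectory $(\bar x,\bar v)$. By \eqref{start},
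\begin{equation}\label{zZ}
\|z-Z\|_{C^m}\le\Lambda^C\vartheta^{k-N}.
\end{equation}
It remains to bound from below the Jacobian of the spatial part of $Z$.

For $|t|\le\vartheta^{1/4}$, expansion \eqref{free} shows that it is comparable to $(t-\tau)^2\ge\vartheta^{8A}$. For the other times, consider first $(\tau,\eta)=0$. If $\hat t\ge-1$, the linearized system is close to $\dot s=0$, $\ddot y=y$, so the Jacobian is at least $\Lambda^{-C}t^2$. If $\hat t\le-1$, the surface is a graph with bounded slope, and the Jacobian is at least $\Lambda^{-C}$. Changing $(\tau,\eta)$ changes it by at most $\Lambda^C\vartheta\ll\Lambda^{-C}\vartheta^{1/2}$. This proves \eqref{claim} for these times.

\medskip\noindent\emph{Step 3. The times $\hat t\le-\ell-1$.}
In this step we use the variables of the core and drop the hats. First let $t\ge-L+1$. Put $\xi=x-\bar x$ and $b=v-P(t,\xi)$. By \eqref{graph},
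\begin{equation}\label{xib}
\dot\xi=\mathcal F(t,\xi,b)+e_1,\qquad\dot b=\mathcal J(t,\xi,b)\,b+\mathcal R(t,\xi)+e_2 .
\end{equation}
Here $\|e_i\|_{C^m}\le\Lambda^C\vartheta^{k-N}$, and $\mathcal F,\mathcal J$ are bounded in $C^m$. Moreover $\mathcal F(t,0,0)=0$, and $|\partial^j\mathcal R|\le C|\xi|^{k+1-j}$ for $j\le m$.

By Proposition \ref{control}(3) and \eqref{delta}, we have
$$
\partial_\xi\mathcal F(t,0,0)\xi=(\e B^{-1}\xi_3,M\xi_y),\qquad\mathcal J(t,0,0)=-M-\e J,
$$
up to matrices whose norms have time integral at most $1$. The first matrix generates a bounded group. The second is diagonalizable, uniformly in $\e$, and its eigenvalues have real part $-3\e/2$. Thus positions are neither stretched nor compressed, while $b$ grows backward at the rate $3\e/2$.

At $t=-\ell-1$, the function $v-P$ vanishes on $Z$ to order $k+1$ at $(\tau,\eta)=0$. With \eqref{zZ}, this gives $\|b\|_{C^m_a}\le\Lambda^C\vartheta^{k-N}$ at that time.

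We argue as long as $|\xi|\le\vartheta^{1-1/k}$ and $\|b\|_{C^m_a}\le\vartheta^2$. Since $L\vartheta^{1/2}\ll1$, the above description of $\partial_\xi\mathcal F$ and $\mathcal J$ remains valid along the trajectory. Differentiate the first equation of \eqref{xib} in $a$, treating $b$ as a given function. Duhamel's formula gives
$$
|\xi|\le\Lambda^C\vartheta,\qquad\|\xi\|_{C^m_a}\le\Lambda^C,\qquad|\det\partial_{\tau,\eta}\xi|\ge\Lambda^{-C}.
$$
It follows that $\|\mathcal R\|_{C^m_a}\le\Lambda^C\vartheta^{k-m}$. Each $\partial_a^jb$ then solves a linear equation with matrix $\mathcal J$, and with a source bounded by $\Lambda^C(\vartheta^{k-N}+\sum_{i<j}|\partial_a^ib|)$. By induction on $j$ and \eqref{defL},
$$
\|b(t)\|_{C^m_a}\le\Lambda^C\vartheta^{k-N}e^{\frac32\e(|t|-\ell-1)}\le\Lambda^C\vartheta^3 .
$$
Both assumptions are improved, so \eqref{claim} holds down to $t=-L+1$.

On $[-L-1,-L+1]$, the system is within $C\e^{1/2}$ of $\dot s=0$, $\ddot y=-\chi y$. For fixed $\beta$, the tangent planes of our surface start within $C\e^{1/3}$ of $\{v=My\}$. On this plane, the latter system multiplies $y$ by a matrix $c_1\mathbb I+c_2M$. Its determinant $c_1^2+c_2^2$ is bounded below, by conservation of the Wronskian. This completes the proof of \eqref{claim}.

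\medskip\noindent\emph{Step 4. Smallness of the new density.}
At $t_0$, the full Jacobian $|\det\partial_az|$ is comparable to $d_{n+1}^2\ge\vartheta^{2k+2+12A}$. The divergence of \eqref{ode} is $-3\e+O(\delta)$. Liouville's formula and \eqref{defL} give
$$
|\det\partial_az(t_1;a)|\ge\Lambda^{-C}\,\vartheta^{2k+2+12A}\,\vartheta^{-2(k-N-3)}\ge\vartheta^{2N+12A+9}.
$$
The exponent no longer contains $k$. Lemma \ref{push}, in all five variables, yields
$$\|f_\sharp(t_1)\|_{C^{m-1}}\le\vartheta^{k-N_1},$$
where $N_1$ depends only on $m$ and $A$. We require $k_*(m)\ge4N_1+4m+20$.

\medskip\noindent\emph{Step 5. The times $t\le t_1$.}
By (P2) and Lemma \ref{reg}, $\log(2+\|f_\flat\|_{C^{m-1}})\le C\theta^{-3/8}$ on $[t_1,t_0]$. For earlier times, we argue as long as
$$\|f_\sharp\|_{C^{m-1}}\le\vartheta^{k/2}\qquad\text{and}\qquad\rho_\flat\le2R.$$
Then $f_\flat$ is spread, and so is $f^n$ by (P3). By Lemma \ref{reg}, both $f_\flat$ and the flow are bounded by $\Lambda$ in $C^{m-1}$. Hence $\|f_\sharp\|_{C^{m-1}}\le\Lambda^C\vartheta^{3k/4}$.

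By Lemma \ref{stab}(2), the trajectories of $f_\flat$ and $f^n$ are within $C\Lambda\vartheta^{k/2}$ of each other. Comparing both densities with their mollifications at scale $\vartheta^2$, we find
$$
\|f_\flat-f^n\|_{C^{m-2}}\le C\Lambda\vartheta^2+C\Lambda\vartheta^{k/2-2(m+4)}\le\vartheta/2 .
$$
Both assumptions are improved. The solution therefore reaches $-T_0$, and \eqref{cauchy} holds.

For $t\le-D_{n+1}-\tu_{n+1}$, we have obtained $\rho^{n+1}\le\Lambda^C\le R_{n+1}$, which is (P3). Property (P2) follows from \eqref{crude} and from Lemma \ref{reg} at level $n+1$. The statements on the trajectories and on $u^{n+1}-u^n$ follow from the displacement bounds above and Lemma \ref{kernel} for $t\le t_0$, and from Section \ref{s4} for $t\ge t_0$.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{s6}

We have $m_n\to\infty$ and $D_n\to0$. By \eqref{cauchy}, the sequence $f^n$ converges with all its derivatives, locally uniformly in $t\in[-T_0,0)$. The limit $f$ is a smooth nonnegative solution of \eqref{KS}, supported in the unit ball. The quantities $\|u\|_\infty$ and $\|\rho(-T_0)\|_\infty$ are $O(\theta_0)$. The total mass is at most $C\sum_n\sigma_nD_n\le C\sigma_0T_0$.

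Let $t\in[-D_n/2,0)$. By \eqref{mu}, the particles of beam $n$ with $|\tau-t|\le d_n$ have mass at least $c\sigma_nd_n$. In the solution $f^n$, they lie within $d_n/c$ of $X_n(t)$. Here $c>0$ is independent of $n$. By Proposition \ref{step}, all the later steps move them by at most $\sum_{j>n}\theta_j\le d_n$. So $\rho(t)$ gives mass at least $c\sigma_nd_n$ to a ball of radius $(1+1/c)d_n$, whose center is within $O(D_n)$ of the origin.

Fix $r>0$. Since $\sigma_n\ge d_n$, H\"older's inequality gives, for $n$ large,
$$
\|\rho(t)\|_{L^q(\{|x|<r\})}\ge c'\sigma_nd_n^{-2+3/q}\ge c'd_n^{-1+3/q}\qquad\text{for all }t\in[-D_n/2,0).
$$
For $q>3$, the right-hand side tends to infinity with $n$.

Finally, let $\lambda=T/T_0$. The function $\lambda^{-2}f\big((t-T)/\lambda,x/\lambda,p\big)$ solves \eqref{KS} on $[0,T)$. This rescaling preserves $\|u\|_\infty$, multiplies the mass by $\lambda$, and multiplies the density by $\lambda^{-2}$. For $\theta_0$ small enough, the rescaled solution has all the stated properties. \qed

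\appendix
\section{Some preliminary estimates}\label{app}

\begin{lmm}\label{kernel}
Let $0<10\delta\le r\le1$. Let $\rho,\rho'$ be supported in a fixed ball and bounded in modulus by $\mathsf s(r+|x|)^{-2}$. Put $u=\K\rho$ and $u'=\K\rho'$. Then $|u|\le C\mathsf s\log(2/r)$, $|\nabla u|\le C\mathsf s/(r+|x|)$, and
\begin{equation}\label{logest}
|\nabla^2u(x)|\le\frac{C\mathsf s\log(1/\delta)}{(r+|x|)^2}+C\delta\|\nabla\rho\|_\infty .
\end{equation}
If $\rho$ and $\rho'$ are images of one positive measure under maps at distance at most $\delta$, then for $|x-x'|\le\delta$,
$$
|u(x)-u'(x')|\le\frac{C\mathsf s\,\delta}{r+|x|},\qquad
|\nabla u(x)-\nabla u'(x')|\le\frac{C\mathsf s\,\delta\log(1/\delta)}{(r+|x|)^2}.
$$
\end{lmm}

\begin{proof}
We have $|\nabla^j\Phi(x)|\le C|x|^{-1-j}$, which gives the first two bounds. For the others, split the integral at distance $5\delta$ from $x$.

Outside this ball, use the mean value theorem for the differences, together with
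$$
\int\frac{d\tilde x}{|x-\tilde x|^2(r+|\tilde x|)^2}\le\frac C{r+|x|},\qquad
\int_{|x-\tilde x|>\delta}\frac{d\tilde x}{|x-\tilde x|^3(r+|\tilde x|)^2}\le\frac{C\log(1/\delta)}{(r+|x|)^2}.
$$
Inside the ball, estimate the contributions of $\rho$ and $\rho'$ separately. For \eqref{logest}, integrate by parts once inside the ball.
\end{proof}

\begin{lmm}\label{push}
Let $j\ge2$, and let $\Psi$ map a bounded convex subset of $\R^l$ to $\R^l$, with $\|\Psi\|_{C^j}\le Q$ and $|\det\nabla\Psi|\ge1/Q$, where $Q\ge2$. Let $\mu$ be a smooth weight on $\R^l$ supported in this set. Then the image of $\mu$ under $\Psi$ has a density with $C^{j-1}$ norm at most $Q^{C_j}\|\mu\|_{C^{j-1}}$. The same holds in the presence of a parameter, including the derivatives with respect to it.
\end{lmm}

\begin{proof}
Use a partition of unity with $Q^C$ balls of radius $Q^{-C}$, on each of which $\Psi$ is injective. Then differentiate the change of variables formula.
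\end{proof}

We finally recall the local theory for smooth compactly supported data and a smooth external field, compare \cite[Chapter 8]{these}. Since $\|\K\rho\|_{C^{j+1}}\le C_j\|f\|_{C^j}$, the method of characteristics and interpolation give
\begin{equation}\label{tame}
\Big|\frac d{dt}\|f\|_{C^j}\Big|\le C_j\big(1+\|f\|_{C^1}+\|e\|_{C^2}\big)\big(\|f\|_{C^j}+\|e\|_{C^{j+1}}\big),
\end{equation}
where $e$ is only needed near the support of $f$. Picard iteration yields local existence in both time directions, uniqueness, and continuous dependence.

If $\rho$ is bounded on a finite time interval, then so are $\nabla u$ and $f$. By \eqref{logest}, $\|\nabla^2u\|_\infty\le C\log(2+\|f\|_{C^1})$. Hence $\|f\|_{C^1}$ grows at most double exponentially, and the solution can be continued.

\begin{thebibliography}{99}

\bibitem{BC} N.~Bournaveas and V.~Calvez. Critical mass phenomenon for a chemotaxis kinetic model with spherically symmetric initial data. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009).

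\bibitem{CLL} X.~Chen, X.~Li and J.-G.~Liu. Existence and uniqueness of global weak solution to a kinetic model for the sedimentation of rod-like particles. \emph{Commun. Math. Sci.} 12 (2014), 1579--1601.

\bibitem{CMZ} D.~C\'ordoba, L.~Mart\'inez-Zoroa and F.~Zheng. Finite time singularities to the 3D incompressible Euler equations for solutions in $C^\infty(\R^3\setminus\{0\})\cap C^{1,\alpha}\cap L^2$. arXiv:2308.12197.

\bibitem{Coron} J.-M.~Coron. \emph{Control and Nonlinearity}. American Mathematical Society, 2007.

\bibitem{HJ} M.~Hauray and P.-E.~Jabin. Particle approximation of Vlasov equations with singular forces: propagation of chaos. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 48 (2015).

\bibitem{HT} C.~Helzel and A.~E.~Tzavaras. A kinetic model for the sedimentation of rod-like particles. \emph{Multiscale Model. Simul.} 15 (2017), 500--536.

\bibitem{HG} B.~Herzhaft and \'E.~Guazzelli. Experimental study of the sedimentation of dilute and semi-dilute suspensions of fibres. \emph{J. Fluid Mech.} 384 (1999).

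\bibitem{Hofer} R.~M.~H\"ofer. Sedimentation of inertialess particles in Stokes flows. \emph{Commun. Math. Phys.} 360 (2018), 55--101.

\bibitem{these} R.~M.~H\"ofer. \emph{Sedimentation of particle suspensions in Stokes flows}. Ph.D. thesis, Bonn, 2019.

\bibitem{Jeffery} G.~B.~Jeffery. The motion of ellipsoidal particles immersed in a viscous fluid. \emph{Proc. R. Soc. Lond. A} 102 (1922).

\bibitem{KS} D.~L.~Koch and E.~S.~G.~Shaqfeh. The instability of a dispersion of sedimenting spheroids. \emph{J. Fluid Mech.} 209 (1989), 521--542.

\bibitem{LP} D.~Lazarovici and P.~Pickl. A mean field limit for the Vlasov--Poisson system. \emph{Arch. Ration. Mech. Anal.} 225 (2017).

\bibitem{Mec1} A.~Mecherbet. Sedimentation of particles in Stokes flow. \emph{Kinet. Relat. Models} 12 (2019), 995--1044.

\bibitem{Mec2} A.~Mecherbet. A model for suspension of clusters of particle pairs. arXiv:1907.02304.

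\bibitem{Mec3} A.~Mecherbet. On the sedimentation of a droplet in Stokes flow. arXiv:2007.02597.

\bibitem{Pf} K.~Pfaffelmoser. Global classical solutions of the Vlasov--Poisson system in three dimensions for general initial data. \emph{J. Differential Equations} 95 (1992).

\bibitem{Tao} T.~Tao. Finite time blowup for an averaged three-dimensional Navier--Stokes equation. \emph{J. Amer. Math. Soc.} 29 (2016).

\end{thebibliography}
\end{document}
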